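\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mgn}{\mathcal{M}_{g,n}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Holomorphic One-Forms and Twisted Sectors of Minimum Age}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pagani's theorem that every twisted sector of $\mgn$
has age at least $\frac{g-2+n}{2}$, and that only the hyperelliptic sector
attains this value. We compare the action of an automorphism on quadratic
differentials with its action on holomorphic one-forms. For an automorphism of
order $N$ with quotient of genus $g'$, this gives the stronger lower bound
$(1-\frac1N)(g+g'-2+n)$.
\end{abstract}

\maketitle

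\section{Introduction}

Let $\mgn$ be the moduli stack of smooth complex curves of genus $g$ with $n$
ordered marked points, where $2g-2+n>0$. By Harer's stability theorem
\cite{harer} and its later improvements (see \cite{wahl}),
\begin{equation}\label{harer}
H^k(\mgn,\Q)\cong H^k(\mathcal{M}_{g+1,n},\Q)\qquad\text{for } 3k+2\le 2g.
\end{equation}
The orbifold cohomology of Chen and Ruan \cite{chenruan} has one further summand
for each twisted sector $Y$, shifted according to a rational number $a(Y)$, the
\emph{age} of $Y$:
\begin{equation}\label{orb}
H^k_{orb}(\mgn,\Q)=H^k(\mgn,\Q)\oplus\bigoplus_Y H^{k-2a(Y)}(Y,\Q).
\end{equation}
Fantechi conjectured that these groups stabilize too. Pagani
\cite[Theorem 1]{pagani} proved this by showing that $2a(Y)\ge g-2+n$, with
equality exactly for the hyperelliptic sector. His proof estimates a
combinatorial formula for the age, distinguishes several cases according to the
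branching data, and ends with a computer check of $2860$ sectors.

For $n=0$, Farkas \cite[Proposition 3.1]{farkas} has recently given a short proof
of the inequality. He bounds the dimension of each eigenspace of quadratic
differentials, applies Wiman's bound $4g+2$ on the order of an automorphism, and
treats involutions separately. That estimate does not suffice when there are
marked points (see Remark \ref{comparison}).

In this note we prove the whole theorem, including the case of equality. In
Proposition \ref{formula} we write $a(Y)$ in terms of the eigenvalues on
holomorphic one-forms and the rotation angles at the unmarked ramification points.
The inequality then follows, for all sectors at once, because the argument of a
nontrivial $N$th root of unity lies between $2\pi/N$ and $2\pi(1-1/N)$. Apart
from the standard description of the tangent space to $\mgn$, we use only
Riemann--Roch and Serre duality on curves.

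The ingredients of Proposition \ref{formula} are classical. Applying
Riemann--Roch one character at a time is the method of Chevalley and Weil
\cite{cw}, which also underlies the age formulas of \cite{pt} and \cite{pagani}.
Allowing simple poles along the ramification locus is a familiar device in the
study of group actions on differentials, see for instance \cite{kani}. The age of
a cyclic permutation of lines is computed as in \cite[\S1]{hm} and
\cite[Proposition 3.2]{farkas}. Our contribution is to leave the age on one-forms
unevaluated. It absorbs the sums of fractional parts that have to be estimated in
\cite{pagani}, and its trivial lower bound turns out to be enough.

\section{Twisted sectors and a formula for their age}

A \emph{twisted sector} $Y$ of $\mgn$ is a connected component of the stack of
tuples $(C,p_1,\dots,p_n,\varphi)$, where $\varphi\ne\mathrm{id}$ is an
automorphism of $C$ fixing each $p_i$. Fix such a tuple in $Y$. Let $N\ge2$ be
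the order of $\varphi$, let $\pi\colon C\to C'$ be the quotient by $\varphi$, and
let $g'$ be the genus of $C'$. The sector with $N=2$ and $g'=0$ is the
\emph{hyperelliptic twisted sector}; its marked points are Weierstrass points.

An automorphism of $\mathbb{P}^1$ with three fixed points is trivial, so $g\ge1$.
Together with $2g-2+n>0$, this gives $g-2+n\ge0$.

Put $\zeta=e^{2\pi i/N}$. If $W$ is a finite-dimensional representation of
$\langle\varphi\rangle$, we write $W_k$ for the eigenspace of $\varphi$ with
eigenvalue $\zeta^k$, and we set
\[
a(W):=\sum_{k=1}^{N-1}\frac kN\,\dim W_k .
\]
This number is additive in exact sequences. By definition, $a(Y)$ is its value on
the tangent space $H^1(C,T_C(-P))$ to $\mgn$, where $P=p_1+\dots+p_n$. Write
$\omega=\omega_C$, and let $\varphi$ act on differentials by pullback. A linear
map and its transpose have the same eigenvalues, so Serre duality gives
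\[
a(Y)=a\bigl(H^0(\omega^2(P))\bigr).
\]
(The opposite convention replaces $\varphi$ by $\varphi^{-1}$. This changes
neither $N$ nor $g'$, so it does not affect Theorem \ref{main}.)

The marked points are ramification points of $\pi$. The remaining ramification
points form orbits $O_1,\dots,O_b$, where $b\geq0$, of cardinalities
$s_1,\dots,s_b$. The automorphism $\varphi^{s_j}$ acts on the cotangent line at
each point of $O_j$ by the same primitive $(N/s_j)$th root of unity. We write it
as $e^{2\pi i\theta_j}$, with $0<\theta_j<1$.

Let $R=P+O_1+\dots+O_b$ and $D$ be the reduced ramification and branch divisors
of $\pi$, and put $L=\omega_{C'}(D)$. If $\pi$ is locally $w=z^m$, then
$dw/w=m\,dz/z$. Hence pullback of forms is an equivariant isomorphism
$\pi^*L\cong\omega(R)$. Taking degrees, with $\ell=\deg L$, we get the
Riemann--Hurwitz formula in the form
\begin{equation}\label{rh}
\ell=2g'-2+n+b,\qquad N\ell=2g-2+n+\sum_{j=1}^b s_j .
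\end{equation}

\begin{proposition}\label{formula}
The age of $Y$ is
\[
a(Y)=a\bigl(H^0(\omega)\bigr)+g-g'-\sum_{j=1}^b\theta_j .
\]
\end{proposition}

\begin{proof}
We compute the age of $H^0(\omega^2(R))$ in two ways. Both $\omega^2(P)$ and
$\omega^2(R)$ have degree greater than $2g-2$, so their $H^1$ vanishes.

First, split $\pi_*\omega=\bigoplus_{k=0}^{N-1}F_k$ into eigensheaves. Each $F_k$
is a line bundle, since $\varphi$ permutes the $N$ points of a general fibre
cyclically. As $\omega^2(R)\cong\omega\otimes\pi^*L$, the eigensheaves of
$\pi_*(\omega^2(R))$ are the $F_k\otimes L$, and so $H^1(F_k\otimes L)=0$. For
$k\neq0$ we also have $H^1(F_k)=0$, because $\varphi$ acts trivially on
$H^1(\omega)=\mathbb{C}$. By Riemann--Roch on $C'$, it follows that
$h^0(F_k\otimes L)=h^0(F_k)+\ell$ for $k\ne0$. Multiplying by $k/N$ and summing,
we find
\begin{equation}\label{first}
a\bigl(H^0(\omega^2(R))\bigr)=a\bigl(H^0(\omega)\bigr)+\frac{(N-1)\ell}{2}.
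\end{equation}

Second, the residue identifies the fibre of $\omega^2(R)$ at a point $q\in R$
with the cotangent line $T_q^*C$. Thus there is an equivariant exact sequence
\[
0\to H^0(\omega^2(P))\to H^0(\omega^2(R))\to
\bigoplus_{j=1}^b\Bigl(\bigoplus_{q\in O_j}T^*_qC\Bigr)\to0 .
\]
The $s_j$ lines in the $j$th summand are permuted cyclically, so the
characteristic polynomial of $\varphi$ on this summand is
$x^{s_j}-e^{2\pi i\theta_j}$. Its roots are $e^{2\pi i(\theta_j+t)/s_j}$ for
$t=0,\dots,s_j-1$. Therefore
\begin{equation}\label{second}
a\bigl(H^0(\omega^2(R))\bigr)
=a(Y)+\sum_{j=1}^b\Bigl(\theta_j+\frac{s_j-1}{2}\Bigr).
\end{equation}

To conclude, compare \eqref{first} with \eqref{second}, and note that
$(N-1)\ell=2(g-g')+\sum_j(s_j-1)$ by \eqref{rh}.
\end{proof}

\section{The minimum of the age}

We can now prove \cite[Theorem 1]{pagani}, together with the refinement
\eqref{refined}.

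\begin{theorem}\label{main}
Let $Y$ be a twisted sector of $\mgn$, parametrizing automorphisms of order $N$
with quotient of genus $g'$. Then
\begin{equation}\label{refined}
a(Y)\ge\Bigl(1-\frac1N\Bigr)(g+g'-2+n).
\end{equation}
In particular $2a(Y)\ge g-2+n$. Moreover, $2a(Y)=g-2+n$ if and only if $Y$ is the
hyperelliptic twisted sector.
\end{theorem}

In view of \eqref{harer} and \eqref{orb}, the stability result of \cite{pagani}
is an immediate consequence.

\begin{corollary}
If $k<g-2+n$, then $H^k_{orb}(\mgn,\Q)=H^k(\mgn,\Q)$. If in addition
$3k+2\le2g$, then $H^k_{orb}(\mgn,\Q)\cong H^k_{orb}(\mathcal{M}_{g+1,n},\Q)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
The invariant holomorphic one-forms on $C$ are those pulled back from $C'$. So
$\varphi$ has $g-g'$ eigenvalues different from $1$ on $H^0(\omega)$, counted
with multiplicity. Also, $\theta_j$ is a multiple of $s_j/N$ smaller than $1$.
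Hence
\begin{equation}\label{trivial}
a\bigl(H^0(\omega)\bigr)\ge\frac{g-g'}{N},\qquad \theta_j\le1-\frac{s_j}{N}.
\end{equation}
By \eqref{rh} we have $\sum_j(1-\frac{s_j}{N})=\frac{2g-2+n}{N}-(2g'-2+n)$, so
Proposition \ref{formula} gives
\begin{align*}
a(Y)&\ge\frac{g-g'}{N}+g-g'-\frac{2g-2+n}{N}+2g'-2+n\\
&=\Bigl(1-\frac1N\Bigr)(g+g'-2+n)\ \ge\ \frac{g-2+n}{2}.
\end{align*}
The last step uses $N\ge2$, $g'\ge0$ and $g-2+n\ge0$.

If $N=2$ and $g'=0$, all these inequalities are equalities, because $-1$ is the
only nontrivial square root of unity. Conversely, suppose that $2a(Y)=g-2+n$.
Equality in the last step forces $g'=0$, and it forces $N=2$ unless $a(Y)=0$.
Equality in \eqref{trivial} then says that $\varphi$ acts on $H^0(\omega)$ as the
scalar $\zeta$. The square of a nonzero holomorphic one-form is therefore an
eigenvector in $H^0(\omega^2(P))$ with eigenvalue $\zeta^2$. If $a(Y)=0$, this
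eigenvalue is $1$, and again $N=2$.
\end{proof}

We end with two remarks, which are not needed for the proof.

\begin{remark}
When $N=2$, the estimates \eqref{trivial} are equalities for every $g'$, so
$a(Y)=\frac12(g+g'-2+n)$. When $N\ge3$, inequality \eqref{refined} gives
$a(Y)\ge\frac23(g-2+n)$. Thus all twisted sectors of age less than
$\frac23(g-2+n)$ parametrize double covers, and their age increases with the
genus of the quotient. This proves an initial part of the ordering stated without
proof in \cite[Remark 2]{pagani}.
\end{remark}

\begin{remark}\label{comparison}
A marked point may add as little as $1/N$ to the age, so the inequality
$2a(Y)\ge g-2+n$ is not a formal consequence of its case $n=0$. The eigenspace
count of \cite[Proposition 3.1]{farkas}, carried out for $\omega^2(P)$, gives
\[
2a(Y)\ge\frac{(3g-3+n)^2}{N+4g-4+n}-\frac{3g-3+n}{N}.
\]
For a cyclic triple cover of $\mathbb{P}^1$ with all $g+2$ ramification points
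marked, the right hand side is $\frac{(4g-1)(7g-4)}{15g+3}$. This is smaller than
the required value $g-2+n=2g$, whereas \eqref{refined} gives $2a(Y)\ge 8g/3$.
\end{remark}

\end{document}
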